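\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist{nosep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ext}{^{\mathrm{ext}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\clr}{clr}

\title{Measurable embeddings between right-angled Artin groups\\ with squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite graph in which no edge lies in both a triangle and an induced square. We determine, by an algorithmically checkable condition, the finite graphs $\Delta$ for which the right-angled Artin group $A(\Delta)$ measurably embeds into $A(\Gamma)$. This contains the theorem of Abgrall, Gurieva and Horbez on square-free targets, and covers all two-dimensional targets. We also solve the problem when the target is a graph product of non-abelian free groups over an arbitrary finite graph.

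Squares give rise to embeddings with no algebraic counterpart, which we construct by labelling hyperplanes at random. In particular, we determine the right-angled Artin groups that measurably embed into $F_2\times F_2$, and answer two questions of Abgrall, Gurieva and Horbez.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{right-angled Artin group} (RAAG) $A(\Gamma)$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the commutation of adjacent ones. Placing an arbitrary group at each vertex, instead of a copy of $\ZZ$, gives a \textbf{graph product} over $\Gamma$. We ask when one RAAG sits inside another in the sense of measured group theory.

\medskip
For subgroups, the basic results are due to Kim and Koberda \cite{KK}. They involve the \textbf{extension graph} $\Gamma\ext$, which is the commutation graph of the set of conjugates of standard generators. They also involve the \textbf{clique graph} $\Lambda_k$ of a graph $\Lambda$, in which two distinct non-empty cliques of $\Lambda$ are adjacent when their union is a clique. Writing $\leq$ for induced subgraphs and for subgroups, they show that for finite graphs
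\begin{equation}\label{eq:KK}
\Delta\leq\Gamma\ext\quad\Longrightarrow\quad A(\Delta)\leq A(\Gamma)\quad\Longrightarrow\quad\Delta\leq\Gamma\ext_k .
\end{equation}
Quasi-isometric embeddings are more flexible. Rull embedded $A(\Delta)$ quasi-isometrically in $F_2^n$ whenever $\Delta$ is $n$-colourable, and Bader, Bensaid and Petyt proved a converse in many cases; see \cite{BBP} for both statements.

\medskip
A countable group $H$ \textbf{measurably embeds} into a countable group $G$ if $G\times H$ has a measure-preserving action on a standard measure space, such that each factor acts freely with a measurable fundamental domain, the one for $G$ having finite positive measure. We say that $H$ \textbf{orbit embeds} into $G$ if the two groups have free probability-measure-preserving (p.m.p.) actions on the same standard space, with almost every $H$-orbit inside a $G$-orbit.

Let $\clr(\Delta)$ be the graph obtained from $\Delta$ by identifying vertices with the same star. By a \textbf{square} we always mean an induced $4$-cycle. Abgrall, Gurieva and Horbez \cite[Theorem~1.1]{AGH} proved that, when $\Gamma$ has no square, four conditions coincide: $A(\Delta)$ measurably embeds into $A(\Gamma)$; it orbit embeds into $A(\Gamma)$; it is a subgroup of a graph product of free abelian groups over $\Gamma$; and $\clr(\Delta)\leq\Gamma\ext_k$. Their work leaves open the simplest target with a square, namely $F_2\times F_2$.

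\medskip
Our main theorem allows squares. Its statement uses the following terms.
\begin{itemize}
\item A \textbf{square edge} is an edge contained in a square. A graph has \textbf{bare squares} if no square edge lies in a triangle. All square-free graphs and all triangle-free graphs have bare squares.
\item The vertices of the \textbf{diagonal graph} $D(\Gamma)$ are the pairs of opposite vertices of squares of $\Gamma$, and the two diagonals of each square are joined by an edge. This graph comes from the study of right-angled Coxeter groups, see \cite{DT,CE}.
\item A \textbf{roofing} of a graph is obtained by choosing a set of edges, possibly empty, and adding for each of them one vertex adjacent exactly to its two endpoints. The \textbf{house} is the square with one roof.
\item An embedding $\Delta\leq\Lambda_k$ is \textbf{tame} if, whenever a square edge $\{x,y\}$ of $\Lambda$ is in its image, so are $\{x\}$ and $\{y\}$.
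\end{itemize}

\begin{thm}[Targets with bare squares]\label{thm:main}
Let $\Delta$ and $\Gamma$ be finite graphs, where $\Gamma$ has bare squares. The following conditions are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $A(\Delta)$ measurably embeds into $A(\Gamma)$.
\item $A(\Delta)$ orbit embeds into $A(\Gamma)$.
\item $\Delta$ is a disjoint union $\Delta_1\sqcup\Delta_2$ of possibly empty graphs, where $A(\Delta_1)$ is a subgroup of a graph product of free abelian groups over $\Gamma$, and $\clr(\Delta_2)$ is a roofing of a graph that admits a morphism to $D(\Gamma)$.
\item $\Delta=\Delta_1\sqcup\Delta_2$, where $\clr(\Delta_1)$ has no induced house and has a tame embedding in $\Lambda_k$ for some finite $\Lambda\leq\Gamma\ext$, and $\Delta_2$ is as in (3).
\end{enumerate}
Whether they hold is algorithmically decidable from $\Delta$ and $\Gamma$.
\end{thm}

If $\Gamma$ has no square, then $D(\Gamma)$ is empty and $\Gamma\ext_k$ has no square, so Theorem~\ref{thm:main} reduces to \cite[Theorem~1.1]{AGH}. In dimension two it takes a simpler form; the square-free case is covered by \cite[Theorem~1.6]{AGH}.

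\begin{cor}[Dimension two]\label{cor:dim2}
Let $\Delta,\Gamma$ be finite triangle-free graphs, with $\Delta$ connected and having at least three vertices. Then $A(\Delta)$ measurably embeds into $A(\Gamma)$ if and only if $A(\Delta)\leq A(\Gamma)$ or there is a graph morphism $\Delta\to D(\Gamma)$.
\end{cor}

Our second theorem applies to every target, and gives a complete answer when squares are abundant. It uses the following weakening of the notion of a graph morphism.

\begin{defn}\label{def:colouring}
Assign to each vertex $v$ of $\Delta$ a non-empty clique $I_v$ of a graph $\Lambda$. A \textbf{piece} is a pair $(\lambda,C)$, where $\lambda\in V(\Lambda)$ is its colour and $C$ is a connected component of the subgraph induced by $\{v\mid\lambda\in I_v\}$. Let $N[C]$ be the set of vertices at distance at most one from $C$. The assignment is a \textbf{separating $\Lambda$-colouring} if
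\begin{itemize}
\item $I_u\cup I_v$ is a clique whenever $u$ and $v$ are adjacent;
\item for all distinct non-adjacent $v,w$, some piece $(\lambda,C)$ has $v\in C$ and $w\notin N[C]$.
\end{itemize}
\end{defn}

\begin{thm}[Arbitrary targets and graph products of free groups]\label{thm:colouring}
Let $\Delta,\Gamma,\Lambda$ be finite graphs.
\begin{enumerate}[label=(\roman*)]
\item $A(\Delta)$ measurably embeds into $A(\Gamma)$ if and only if it orbit embeds into $A(\Gamma)$.
\item For this to happen, it is sufficient that $\Delta$ have a separating $D(\Gamma)$-colouring, and necessary that it have a separating $\Gamma$-colouring. The two conditions coincide if there is a morphism $\Gamma\to D(\Gamma)$.
\item $A(\Delta)$ measurably embeds into a given graph product over $\Lambda$ of finitely generated non-abelian free groups if and only if $\Delta$ has a separating $\Lambda$-colouring.
\end{enumerate}
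\end{thm}

\begin{cor}[Products of free groups]\label{cor:F2}
Let $\Delta$ be a finite graph. If $\Delta$ is $n$-colourable, then $A(\Delta)$ orbit embeds into $F_2^n$. Moreover, $A(\Delta)$ measurably embeds into $F_2\times F_2$ if and only if $\clr(\Delta)$ is a roofing of a bipartite graph.
\end{cor}

Thus the RAAG of the path on four vertices measurably embeds into $F_2\times F_2$, which answers \cite[Question~7.6]{AGH}. By \cite[Example~7.5]{AGH}, this group lies in no graph product of free abelian groups over the square, so the part $\Delta_2$ in Theorem~\ref{thm:main} is needed. In Proposition~\ref{prop:question} we also answer \cite[Question~1.4]{AGH} positively.

\begin{rem}
We do not obtain a classification for every $\Gamma$. When some square edge lies in a triangle and there is no morphism $\Gamma\to D(\Gamma)$, a gap remains between the two conditions of Theorem~\ref{thm:colouring}(ii).
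\end{rem}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

\emph{From (1) to (4).} As in \cite{AGH}, we start from the parabolic supports of Horbez and Huang \cite{HH}. When squares are present, supports no longer detect commutation. We therefore also record a set of one or two ends of a tree for each non-cyclic factor of a support, and we do this over all of $\Delta\ext$. If commutation still goes undetected at some vertex, this failure spreads through its whole connected component, and yields the morphism to $D(\Gamma)$. The other components embed tamely.

\medskip
\emph{From (4) to (1).} The part $\Delta_1$ is treated algebraically, by merging adjacent vertices. For $\Delta_2$, we attach independent random labels to the hyperplanes of the source and read them along paths. This defines a random map to the target, and we show that the expected size of its kernel is finite. Labelling walls in order to fold locally infinite trees is an idea from large-scale geometry, found in \cite{DS} and in Rull's theorem. Random labels and summable return probabilities were used by Berendschot and Vaes \cite{BV} to measurably embed $F_2$ into non-amenable groups.

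\paragraph*{Organisation of the paper.} Sections~\ref{sec:raag} to~\ref{sec:me} contain preliminaries on RAAGs, extension graphs and measurable embeddings. Necessary conditions are obtained in Section~\ref{sec:necessary}. The algebraic and random constructions occupy Sections~\ref{sec:algebraic} and~\ref{sec:random}. The results above are deduced in Section~\ref{sec:conclusion}.

\section{Preliminaries on graphs and right-angled Artin groups}\label{sec:raag}

\subsection{Graphs}

Graphs are simplicial, morphisms send edges to edges, and the target graph $\Gamma$ is always finite and non-empty. Links and stars are denoted by $\lk$ and $\st$. A graph is \textbf{clique reduced} if no two vertices have the same star. We write $\Gamma[n]$ for the graph obtained by replacing every vertex with an $n$-clique, so that $A(\Gamma[n])$ is the graph product of copies of $\ZZ^n$ over $\Gamma$.

A \textbf{clique model} of $\Delta$ in $\Lambda$ assigns to each $v\in V(\Delta)$ a non-empty clique $K_v$ of $\Lambda$, so that $K_u\cup K_v$ is a clique exactly when $u,v$ are equal or adjacent. If $\Delta$ is clique reduced, this is the same as an embedding $\Delta\leq\Lambda_k$.

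\begin{lem}[{see \cite[Corollary~3.1]{AGH}}]\label{lem:square}
If $K_1,\dots,K_4$ form a square in $\Lambda_k$, then some $x_i\in K_i$ form a square in $\Lambda$, in the same order. If $\Lambda$ has bare squares, then $K_i=\{x_i\}$.
\end{lem}

\begin{proof}
Choose $x_1,x_3$ distinct and non-adjacent, and likewise $x_2,x_4$. Consecutive $x_i$ are equal or adjacent, and an equality would contradict these choices. If square edges are maximal cliques, then $K_i\subseteq\{x_{i-1},x_i\}\cap\{x_i,x_{i+1}\}$.
\end{proof}

\begin{lem}\label{lem:colourings}
\begin{enumerate}[label=(\roman*)]
\item A morphism $\Lambda\to\Lambda'$ turns separating $\Lambda$-colourings into separating $\Lambda'$-colourings.
\item A graph $\Theta$ with a morphism to $\Lambda$ has a separating $\Lambda$-colouring. If $\Lambda$ is triangle free, then every roofing of $\Theta$ has one too.
\item If $\Delta$ is clique reduced and has a separating colouring by an edge, then it is a roofing of a bipartite graph.
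\end{enumerate}
\end{lem}

\begin{proof}
(i) For adjacent $u,v$, the morphism is injective on the clique $I_u\cup I_v$. So the subgraphs underlying the pieces do not change.

(ii) Let $\varphi$ be the morphism. Colour $a\in V(\Theta)$ by $\{\varphi(a)\}$, and a roof over an edge $ab$ by $\{\varphi(a),\varphi(b)\}$. Each piece $C$ consists of one vertex $a$ of $\Theta$ and the roofs adjacent to it, so $N[C]=\st(a)$. If $v$ is a roof over $ab$ and $\Theta$ is triangle free, then $\st(v)=\st(a)\cap\st(b)$.

(iii) If $u,v$ are adjacent and $I_u\subseteq I_v$, then every piece containing $u$ contains $v$, whence $\st(v)\subseteq\st(u)$. So adjacent vertices have different colour sets, and the neighbours of a two-coloured vertex are pairwise adjacent. A two-coloured vertex thus has at most two neighbours, each with a single colour. Two such vertices cannot be roofs over the same edge, since they would be non-adjacent and lie in the same pieces. Deleting the two-coloured vertices of valence two leaves a bipartite graph.
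\end{proof}

\subsection{Parabolic subgroups}

A \textbf{parabolic subgroup} of $A(\Gamma)$ is a conjugate $P=gA(\Theta)g^{-1}$ with $\Theta\leq\Gamma$, and $\Theta$ is its \textbf{type}. Put $P^\perp=gA(\Theta^\perp)g^{-1}$, where $\Theta^\perp$ is induced by the vertices adjacent to all of $\Theta$. We call $P$ \textbf{irreducible} if $\Theta$ is non-empty and is not a join. Every parabolic subgroup is a direct product of irreducible ones, its \textbf{factors}. We use the following standard facts freely; see \cite[Section~3]{AM}, \cite{Bau} and \cite[Section~2 and Lemma~3.2]{AGH}.

\begin{facts}\label{facts}
\begin{enumerate}[label=(\alph*)]
\item The type is well defined, and a strict inclusion of parabolic subgroups gives a strict inclusion of types. In particular, chains have bounded length. Intersections of parabolic subgroups are parabolic. Those contained in $A(\Theta)$ are the parabolic subgroups of the RAAG $A(\Theta)$.
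\item The normaliser of $P$ is $P\times P^\perp$, and its centraliser is $Z(P)\times P^\perp$. Both are parabolic. A non-cyclic irreducible parabolic subgroup has trivial centre, and has no proper non-trivial normal parabolic subgroup.
\item If $g^2\in P$ then $g\in P$, since $P$ is a retract and roots are unique.
\item Two non-commuting elements of a RAAG freely generate a free group.
\item Every clique of $\Gamma\ext$ is conjugate into $\Gamma$.
\end{enumerate}
\end{facts}

Parabolic subgroups $P,P'$ are \textbf{orthogonal}, written $P\perp P'$, if they commute and intersect trivially. Equivalently, $P'\subseteq P^\perp$. Their types then span a join.

\section{Some properties of extension graphs}\label{sec:ext}

The first lemma is a version of the familiar projection onto a standard line.

\begin{lem}\label{lem:height}
Let $t\in V(\Delta\ext)$. On the set of vertices not commuting with $t$, there is an integer-valued function $h_t$ which agrees on adjacent vertices and satisfies $h_t(tst^{-1})=h_t(s)+1$.

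Consequently, if $s$ does not commute with $t$ and $k\neq0$, then any vertex commuting with both $s$ and $t^kst^{-k}$ commutes with $t$.
\end{lem}

\begin{proof}
We may assume $t\in V(\Delta)$. In the Cayley graph, give weight $1$ to the edges $(p,pt)$ with $p\in A(\st t)$, and weight $0$ to all other positively oriented edges. Opposite sides of a commutation square have equal weights. So the weights are the increments of a function $\pi\colon A(\Delta)\to\ZZ$, and $\pi(tp)=\pi(p)+1$.

Let $s$ be conjugate to $s_0\in V(\Delta)$. The set $\{p\mid ps_0p^{-1}=s\}$ is a coset of $A(\st s_0)$. If it contains an edge $(p,pt)$ of weight $1$, then $t=ptp^{-1}$ commutes with $s$. Otherwise $\pi$ is constant on it, and we call this constant $h_t(s)$. The cosets of adjacent vertices meet, by Facts~\ref{facts}(e).
\end{proof}

\begin{lem}\label{lem:generic}
Let $Q_1,\dots,Q_n$ be a list of irreducible parabolic subgroups of $A(\Gamma)$ in which no cyclic subgroup is repeated. There are distinct vertices $x_i\in Q_i$ of $\Gamma\ext$ such that $x_i,x_j$ are adjacent if and only if $Q_i\perp Q_j$.
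\end{lem}

\begin{proof}
Let $Q$ be irreducible and non-cyclic. We claim that finitely many proper parabolic subgroups of $Q$ cannot cover $Q\cap V(\Gamma\ext)$. Suppose they do, with $Q=A(\Theta)$. Let $g$ be the product of the $m$ vertices of $\Theta$. By abelianising, we see that no non-zero power of $g$ lies in a proper parabolic subgroup of $Q$. Apply van der Waerden's theorem to the conjugates of a generator by the powers of $g$. We obtain a vertex $y$ and a non-zero power $h$ of $g$ such that $y,hyh^{-1},\dots,h^myh^{-m}$ lie in one proper parabolic subgroup. Let $R_i$ be the smallest parabolic subgroup containing the first $i+1$ of them. Then $R_i=R_{i+1}$ for some $i$, so $hR_ih^{-1}\subseteq R_i$, and equality holds as the types agree. The normaliser of $R_i$ in $Q$ is parabolic and contains $h$, so it equals $Q$. This contradicts Facts~\ref{facts}(b).

Now suppose that $Q_i$ is non-cyclic. If $Q_j$ is not orthogonal to $Q_i$, then its centraliser meets $Q_i$ in a proper parabolic subgroup, because $Q_i$ has trivial centre. Choose a vertex $x_i\in Q_i$ outside all these centralisers. Replacing $Q_i$ by $\langle x_i\rangle$ changes no orthogonality relation and creates no repetition. Continue until the whole list is cyclic.
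\end{proof}

\begin{cor}\label{cor:subgroups}
The graph product of copies of $F_2$ over $D(\Gamma)$ is a subgroup of $A(\Gamma)$. If $A(\Gamma)$ is irreducible and non-cyclic, then $A(\Gamma)*A(\Gamma)\leq A(\Gamma)$.
\end{cor}

\begin{proof}
For the first statement, list the subgroup generated by each diagonal twice, and apply Lemma~\ref{lem:generic} and \eqref{eq:KK}. For the second, list $A(\Gamma)$ and the $\langle x\rangle$ with $x\in V(\Gamma)$. This gives a vertex $t$ commuting with no vertex of $\Gamma$. By Lemma~\ref{lem:height}, $\Gamma$ and $t^k\Gamma t^{-k}$ induce a copy of $\Gamma\sqcup\Gamma$ for large $k$.
\end{proof}

\begin{lem}\label{lem:bare}
The morphism $\Gamma\ext\to\Gamma$ given by the type sends square edges to square edges. In particular, if $\Gamma$ has bare squares, or has no squares, then the same holds for $\Gamma\ext$.
\end{lem}

\begin{proof}
Let $x,y,x',y'$ be a square. Let $P$ and $P'$ be the smallest parabolic subgroups containing $\{x,x'\}$ and $\{y,y'\}$. They commute, by Facts~\ref{facts}(b). As $x$ is not central in $P$, it lies in a non-cyclic factor $Q$ of $P$. Likewise $y$ lies in a non-cyclic factor $Q'$ of $P'$, and $Q\perp Q'$. Every vertex of the type of $Q$ has a non-neighbour in that type, and similarly for $Q'$. So the types of $x$ and $y$ form a square edge.
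\end{proof}

\section{Preliminaries on measurable embeddings}\label{sec:me}

Measurable embeddability is transitive, and it follows from subgroup inclusion and from orbit embeddability \cite[Section~2]{DKLMT}. By \cite[Corollary~5]{HH}, any graph product over $\Gamma$ of countably infinite abelian groups is \textbf{orbit equivalent} to $A(\Gamma)$: the two groups have free p.m.p.\ actions with the same orbits. In particular, $A(\Delta)$ and $A(\clr(\Delta))$ are orbit equivalent.

Given a p.m.p.\ action of $H$ on $X$, a \textbf{cocycle} is a measurable map $c\colon H\times X\to G$ with $c(hh',x)=c(h,h'x)c(h',x)$. It has \textbf{finite kernel}, respectively \textbf{trivial kernel}, if $\{h\mid c(h,x)=1\}$ is almost surely finite, respectively equal to $\{1\}$. An orbit embedding gives a cocycle with trivial kernel, defined by $hx=c(h,x)x$. The following converse is standard, compare \cite{Mon,BV}.

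\begin{lem}\label{lem:cocycle}
If there is a cocycle $H\times X\to G$ with finite kernel, then $H$ measurably embeds into $G$.
\end{lem}

\begin{proof}
After taking a product with a Bernoulli shift, $H$ acts freely on $X$. Let $H$ act on $X\times G$ by $h(x,g)=(hx,c(h,x)g)$, and let $G$ act by right translations. An $H$-orbit meets each slice $X\times\{g\}$ in a finite set. Enumerate the slices and fix a Borel linear order on $X$. Choosing in each orbit the least point of the first slice it meets gives a fundamental domain.
\end{proof}

\begin{lem}\label{lem:orbit}
A countable group $H$ that measurably embeds into $G=A(\Gamma)$ orbit embeds into it.
\end{lem}

\begin{proof}
Let $\Sigma$ be the given $G\times H$-space. Multiplying it by a Bernoulli shift of $H$, we may assume that it has no atoms and that $H$ acts freely on $\Sigma/G$. The group $G$ has infinite index in $G'=A(\Gamma[2])$. Let $\Sigma'=G'\times_G\Sigma$ be the induced space, scaled so that a fundamental domain $X$ for $G'$ has measure $1$.

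Let $Z$ be the product of a Bernoulli shift of $G'$ with the Poisson point process on the $\sigma$-finite $G'$-space $\Sigma'/H$. The p.m.p.\ action of $G'$ on $Z$ is free. It is ergodic, because $Z$ is a product of independent factors indexed by $G'\sqcup G'/G$, and every finite set of indices can be translated off itself. Put
\[\widetilde Z=\{(z,x)\in Z\times X\mid Hx\text{ is a point of the process }z\},\]
with the measure obtained by integrating over $Z$ the counting measures of the fibres. By Campbell's formula its total mass is that of $X$, namely $1$. Set $h(z,x)=(gz,ghx)$, where $g\in G'$ is determined by $ghx\in X$. This is a free action of $H$. It preserves the measure, since it piecewise covers elements of $G'$.

Partition $\widetilde Z$ into countably many sets that project injectively to $Z$. The measures of the images add up to $1$. By ergodicity, the images can be subdivided and translated by elements of $G'$ so as to partition $Z$. This identifies $\widetilde Z$ with $Z$, and gives a free p.m.p.\ action of $H$ on $Z$ inside the $G'$-orbits.

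Finally, let $G$ and $G'$ have free p.m.p.\ actions on $W$ with the same orbits. Using their cocycles to $G'$, lift the action of $H$ on $Z$ and the action of $G$ on $W$ to the diagonal $G'$-space $Z\times W$. The $G$-orbits there are the $G'$-orbits, so they contain the $H$-orbits.
\end{proof}

\section{From measurable embeddings to graph conditions}\label{sec:necessary}

\subsection{Axes and witnesses}

For every $\Theta\leq\Gamma$ with $A(\Theta)$ irreducible and non-cyclic, fix a vertex $s$ of $\Theta$. Consider the Bass--Serre tree of $A(\Theta)=A(\Theta\setminus s)*_{A(\lk_\Theta s)}$, on which we let $A(\Theta^\perp)$ act trivially. Inducing this action from the normaliser to $A(\Gamma)$, we get a tree $T_Q$ for every non-cyclic irreducible parabolic subgroup $Q$, and each $g\in A(\Gamma)$ maps $T_Q$ to $T_{gQg^{-1}}$. Stabilisers in $Q$ of vertices and edges of $T_Q$ are proper parabolic subgroups.

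For an end $\eta$ of $T_Q$, let $E_\eta$ be the set of elements of $Q$ that fix pointwise some ray towards $\eta$. By Facts~\ref{facts}(a), it is a proper parabolic subgroup of $Q$. We call $\eta$ \textbf{regular} if $E_\eta=\{1\}$.

An \textbf{axis} is a pair $\alpha=(Q_\alpha,\xi_\alpha)$, where $Q_\alpha$ is an irreducible parabolic subgroup. If $Q_\alpha$ is cyclic, we require $\xi_\alpha=\emptyset$ and call $\alpha$ \textbf{cyclic}. Otherwise $\xi_\alpha$ is a set of one or two regular ends of $T_{Q_\alpha}$. Let $\X$ be the graph of axes, in which $\alpha,\beta$ are adjacent when $Q_\alpha\perp Q_\beta$. By Lemma~\ref{lem:generic}, every finite induced subgraph of $\X$ embeds as an induced subgraph of $\Gamma\ext$.

The next definition refines the parabolic witness maps of \cite{AGH}.

\begin{defn}\label{def:witness}
Let $K$ assign a non-empty clique of $\X$ to every vertex of $\Delta\ext$, and put $P(v)=\prod_{\alpha\in K(v)}Q_\alpha$. A vertex $w$ \textbf{holds} an axis $\alpha$ if $\alpha\in K(u)$ for some $u$ commuting with $w$ (possibly $u=w$), or if $\alpha$ is cyclic and $K(w)\cup\{\alpha\}$ is a clique. We call $K$ a \textbf{witness} if the following hold.
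\begin{enumerate}[label=(W\arabic*)]
\item If $u,v$ commute, then $K(u)\cup K(v)$ is a clique.
\item If $w$ holds every axis of $K(v)$, then $v$ and $w$ commute.
\item For all vertices $s,t$, there are $k\neq0$ and $p\in P(t)$ with $P(t^kst^{-k})=pP(s)p^{-1}$.
\end{enumerate}
\end{defn}

\subsection{From measurable embeddings to witnesses}

\begin{prop}\label{prop:witness}
For any finite graphs $\Delta,\Gamma$, if $A(\Delta)$ measurably embeds into $A(\Gamma)$, then there is a witness.
\end{prop}

Step~1 below recalls the supports of \cite[Section~3.3]{HH}. Step~2 follows an argument of Adams \cite{Ada}, a version of which is also used in \cite{HH}.

\begin{proof}
By Lemma~\ref{lem:orbit}, there are a free p.m.p.\ action of $A(\Delta)$ on a space $X$ and a cocycle $c$ to $A(\Gamma)$ with trivial kernel. Sets and maps are measurable, and null sets are ignored. For $v\in V(\Delta\ext)$ and $U\subseteq X$, a \textbf{$v$-return} to $U$ is a pair $(v^k,x)$ with $x,v^kx\in U$. A map $\varphi$ on $U$ is \textbf{$v$-equivariant} if $\varphi(v^kx)=c(v^k,x)\varphi(x)$ for all $v$-returns.

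\medskip
\textbf{Step 1: Supports.} A parabolic subgroup $P$ \textbf{carries} $v$ on $U$ if $c$ maps all $v$-returns to $U$ into $P$. Let $X_P$ be the essential union of the sets on which $P$ carries $v$. There are countably many parabolic subgroups, and $X_P\cap X_{P'}=X_{P\cap P'}$. So for almost every $x$ there is a smallest $P$ with $x\in X_P$, which we denote by $P_v(x)$. It is non-trivial, by Poincar\'e recurrence and the triviality of the kernel.

Call a set of positive measure \textbf{$v$-adapted} if $P_v$ is constant on it and carries $v$ there. Countably many such sets cover $X$. Their subsets of positive measure are again $v$-adapted, and any parabolic subgroup carrying $v$ on a $v$-adapted set contains $P_v$.

\medskip
\textbf{Step 2: Ends.} Let $U$ be $v$-adapted, and let $Q$ be a non-cyclic factor of $P_v$.

No subset of $U$ of positive measure has a $v$-equivariant map to the non-zero finite measures on $V(T_Q)$. Indeed, the centre of the finite set of vertices of maximal mass is a vertex or an edge. It would be constant on a set of positive measure, where its stabiliser in $P_v$, a proper parabolic subgroup, would carry $v$.

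It follows that every $v$-equivariant family of probability measures on $V(T_Q)\cup\partial T_Q$, defined on a subset of $U$, consists of measures supported on at most two ends. Otherwise we could restrict the measures to $V(T_Q)$, or push their cubes forward by the median map on triples of distinct ends. Such a family exists on $U$. Indeed, $V(T_Q)\cup\partial T_Q$ is compact and metrisable for the topology generated by half-trees, and the first-return map generates an action of $\ZZ$, which is amenable in the sense of \cite{Zim}.

Considering uniform measures, we see that $v$-equivariant families of finite sets of ends have cardinality at most two. They are stable under unions, so there is a largest one, $x\mapsto\xi_{v,Q}(x)$, and it is non-empty. A family defined on a subset of $U$ extends equivariantly to its saturation in $U$, and by $\emptyset$ elsewhere. So $\xi_{v,Q}$ remains the largest family after restriction, and does not depend on $U$.

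Its ends are regular. Indeed, consider a set of positive measure on which $\{E_\eta\mid\eta\in\xi_{v,Q}(x)\}$ is constant. If $g$ is the value of $c$ on a return to this set, then $g^2$ normalises each $E_\eta$, and so does $g$ by Facts~\ref{facts}(b,c). Thus the normaliser of $E_\eta$ carries $v$, and therefore contains $Q$. This forces $E_\eta=\{1\}$.

Let $K_x(v)$ be the clique of axes $(Q,\xi_{v,Q}(x))$, where $Q$ ranges over the factors of $P_v(x)$ and $\xi_{v,Q}=\emptyset$ for cyclic $Q$. The characterisations of $P_v$ and $\xi_{v,Q}$ are transported by $h\in A(\Delta)$ on each set where $c(h,\cdot)$ is constant. Hence
\begin{equation}\label{eq:equiv}
K_{hx}(hvh^{-1})=c(h,x)K_x(v).
\end{equation}
We show that $K_x$ is a witness for almost every $x$.

\medskip
\textbf{Step 3: Conditions (W1) and (W3).} Let $u,v$ commute, and let $U$ be adapted to both. By \eqref{eq:equiv}:
\begin{itemize}
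\item[$(\dagger)$] the values of $c$ on $v$-returns to $U$ normalise $P_u$, hence each of its factors $Q$, and $\xi_{u,Q}$ is $v$-equivariant on $U$.
\end{itemize}
So $P_v\subseteq P_u\times P_u^\perp$, and each factor of $P_v$ lies in a factor of $P_u$ or is orthogonal to $P_u$. By symmetry, a factor of $P_u$ and a factor of $P_v$ are equal or orthogonal. For a common factor $Q$, maximality and $(\dagger)$ give $\xi_{u,Q}\subseteq\xi_{v,Q}$, and equality follows by symmetry. This proves (W1).

If $U$ is adapted to $s$ and $t$, then almost every $x\in U$ has $t^{-k}x\in U$ for some $k\neq0$. Then \eqref{eq:equiv} gives (W3), with $p=c(t^{-k},x)^{-1}$.

\medskip
\textbf{Step 4: Condition (W2).} Suppose that $v,w$ do not commute, and that $w$ holds every axis of $K_x(v)$ for all $x$ in a set $U$ of positive measure. Shrink $U$ so that the vertices $u$ in the definition of holding do not depend on $x$, and so that $U$ is adapted to them, to $v$ and to $w$. Put $P=P_v$. The values of $c$ on $w$-returns to $U$ normalise every factor of $P$, and $x\mapsto K_x(v)$ is $w$-equivariant. For axes held in the first way this is $(\dagger)$. Those held in the second way are centralised by $P_w$.

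Choose $k\neq0$ and $V\subseteq U$ of positive measure such that $w^kV\subseteq U$ and $c(w^k,\cdot)$ has a constant value $g$ on $V$. Put $v'=w^{-k}vw^k$. For every $v'$-return to $V$,
\[c(v'^m,x)=g^{-1}c(v^m,w^kx)g\in P,\]
and $x\mapsto K_x(v)$ is $v'$-equivariant on $V$. By Facts~\ref{facts}(d), $v$ and $v'$ freely generate a free group. Their first-return maps therefore define a free measure-preserving action of $F_2$ on $V$. The cocycle $c$ induces a cocycle $b\colon F_2\times V\to P$ with trivial kernel, for which $x\mapsto K_x(v)$ is equivariant.

We now construct probability measures $m_n(x)$ on $P$ such that
\begin{equation}\label{eq:reiter}
\|b(\gamma,x)m_n(x)-m_n(\gamma x)\|_1\longrightarrow0\qquad(\gamma\in F_2,\ x\in V).
\end{equation}
They are products over the factors $Q$ of $P$. If $Q\simeq\ZZ$, use the uniform measure on $[-n,n]$. Otherwise, $Q$ acts freely on the set of oriented segments of $T_Q$ with trivial stabiliser; fix an equivariant map $q$ from this set to $Q$. For a regular end $\eta$, let $y_0,y_1,\dots$ be the ray from a base vertex to $\eta$. Let $\sigma_i(\eta)$ be the shortest segment $[y_i,y_j]$, $j>i$, with trivial stabiliser. It exists by regularity and Facts~\ref{facts}(a). For $p\in Q$, the sequences $\sigma_i(p\eta)$ and $p\sigma_i(\eta)$ eventually agree up to a shift. So the average of the Dirac masses at $q(\sigma_i(\eta))$, over $i<n$ and $\eta\in\xi_{v,Q}(x)$, has the required property.

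As in Lemma~\ref{lem:cocycle}, $b$ defines a free action of $F_2$ on $V\times P$ with a fundamental domain $D$. By \eqref{eq:reiter} and dominated convergence, the functions $M_n(x,p)=m_n(x)(p)$ are asymptotically invariant in $L^1(V\times P)$. The non-negative functions $\gamma\mapsto\int_{\gamma D}M_n$ then have constant positive norm and are asymptotically invariant in $\ell^1(F_2)$. This contradicts the non-amenability of $F_2$.
\end{proof}

\subsection{From witnesses to colourings}

\begin{prop}\label{prop:necessary}
If there is a witness, then $\Delta$ has a separating $\Gamma$-colouring.
\end{prop}

\begin{proof}
For each axis $\alpha$, choose a vertex $\tau(\alpha)$ in the type of $Q_\alpha$. Then $\tau\colon\X\to\Gamma$ is a morphism. Put $I_v=\tau(K(v))$. For adjacent $u,v$, the set $K(u)\cup K(v)$ is a clique, which $\tau$ maps injectively onto a clique. So if $\alpha\in K(v)$ and $C$ is the piece of colour $\tau(\alpha)$ through $v$, then $\alpha\in K(u)$ for all $u\in C$. Every vertex of $N[C]$ therefore holds $\alpha$, and (W2) shows that the colouring is separating.
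\end{proof}

\subsection{From witnesses to graph conditions: the case of bare squares}

\begin{lem}\label{lem:triangle}
Assume that $\Gamma$ has bare squares. Then so does $\X$. Moreover, if $\alpha,\beta$ are adjacent non-cyclic axes, then $\alpha$ lies in no triangle of $\X$.
\end{lem}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:generic} and~\ref{lem:bare}. If $\alpha\beta\gamma$ is a triangle, apply Lemma~\ref{lem:generic} to the list $Q_\alpha,Q_\beta,Q_\alpha,Q_\beta,Q_\gamma$. If $\alpha\beta$ lies in no triangle but $\alpha\gamma\delta$ is one, apply it to $Q_\alpha,Q_\beta,Q_\alpha,Q_\gamma,Q_\delta$. In both cases the first four vertices obtained form a square of $\Gamma\ext$ with an edge in a triangle, contrary to Lemma~\ref{lem:bare}.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Assume that $\Gamma$ has bare squares, that $\Delta$ is clique reduced, and that there is a witness $K$. Then Condition~(4) of Theorem~\ref{thm:main} holds.
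\end{prop}

\begin{proof}
\textbf{Step 1: Maximal edges.} Suppose that $K(u)\subseteq K(v)$. A vertex commuting with $v$ holds every axis of $K(u)$, so it commutes with $u$. In particular, if $K(u)=K(v)$, then $u,v$ commute and have the same star in $\Delta\ext$. Conjugating them into the clique-reduced graph $\Delta$ gives $u=v$. So $K$ is injective. With (W1), we deduce:
\begin{itemize}
\item[$(\ast)$] if $K(v)=\{\alpha,\beta\}$ is an edge lying in no triangle, then every neighbour of $v$ in $\Delta\ext$ has clique $\{\alpha\}$ or $\{\beta\}$. There are at most two neighbours, and if there are two, they are adjacent.
\end{itemize}

\medskip
\textbf{Step 2: Collapsed vertices.} Call $s\in V(\Delta\ext)$ \textbf{collapsed} if $K(s)\cup K(t)$ is a clique for some $t$ not commuting with $s$. Fix such $s$ and $t$. By (W2), some $\alpha\in K(s)$ is not held by $t$, so $\alpha$ is non-cyclic and is not in $K(t)$. Symmetrically, there is a non-cyclic $\beta\in K(t)\setminus K(s)$. By Lemma~\ref{lem:triangle}, $\alpha$ lies in no triangle. Hence $K(s)=\{\alpha\}$ and $K(t)=\{\beta\}$.

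Let $r$ be a neighbour of $s$. Then $K(r)$ is $\{\gamma\}$ or $\{\alpha,\gamma\}$, for some neighbour $\gamma$ of $\alpha$.

\emph{If $K(r)=\{\gamma\}$, then $r$ is collapsed.} Indeed, $Q_\beta$ centralises $Q_\alpha$, so (W3) gives $k\neq0$ such that $s'=t^kst^{-k}$ has $P(s')=Q_\alpha$. Then $K(r)\cup K(s')$ is a clique, and it is enough to show that $r$ does not commute with $s'$. If it did, it would commute with $t$ by Lemma~\ref{lem:height}, so $\gamma$ would be equal or adjacent to $\beta$. Equality gives $r=t$, although $t$ does not commute with $s$. Adjacency puts $\alpha$ in a triangle. Both are impossible.

\emph{If $K(r)=\{\alpha,\gamma\}$, then all neighbours of $r$ are collapsed.} Indeed, by $(\ast)$, a neighbour other than $s$ is adjacent to $s$ and has clique $\{\gamma\}$, so the previous case applies to it.

Therefore the set $W$ of vertices equal or adjacent to a collapsed vertex is a union of connected components of $\Delta\ext$. Put $\Delta_2=\Delta\cap W$ and $\Delta_1=\Delta\setminus W$.

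\medskip
\textbf{Step 3: The graph $\Delta_2$.} By Step~2 and $(\ast)$, a non-collapsed vertex of $\Delta_2$ either has valence at most one, or is a roof over an edge between collapsed vertices. Distinct roofs lie over distinct edges, as $K$ is injective. Let $\Theta$ be obtained from $\Delta_2$ by deleting these roofs.

Send each collapsed vertex $s$ of $\Theta$ to a pair of non-adjacent vertices in the type of $P(s)$. This pair is a diagonal of a square, since $P(s)$ is orthogonal to a non-abelian parabolic subgroup. Adjacent collapsed vertices have orthogonal supports, so their images are adjacent in $D(\Gamma)$. Since $D(\Gamma)$ has no isolated vertex, this map extends to a morphism $\Theta\to D(\Gamma)$.

\medskip
\textbf{Step 4: The graph $\Delta_1$ has no induced house.} By definition, $K$ is a clique model of $\Delta\ext\setminus W$ in $\X$. Suppose that $\Delta_1$ contains a house, with square $a,b,u,w$ in this order and roof $v$ over $ab$. By Lemma~\ref{lem:square}, the cliques of $a,b,u,w$ are singletons $\{\alpha\},\{\beta\},\{\gamma\},\{\delta\}$ forming a square. As $\{\alpha,\beta\}$ is a maximal clique and $K$ is injective, $K(v)=\{\alpha,\beta\}$.

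By (W3), some $u'=v^kuv^{-k}$ with $k\neq0$ has $P(u')=pQ_\gamma p^{-1}$, where $p\in Q_\alpha\times Q_\beta$. Since $Q_\beta$ centralises $Q_\gamma$, we may take $p\in Q_\alpha$. Then $p$ centralises $Q_\delta$, so $P(u')\perp Q_\delta$ and $K(u')\cup K(w)$ is a clique. As $w$ is not collapsed, it commutes with $u'$. It also commutes with $u$, hence with $v$ by Lemma~\ref{lem:height}. This is a contradiction.

\medskip
\textbf{Step 5: Tameness.} If $\Gamma$ has no square, then neither has $\X$, and $K$ already embeds $\Delta_1$ tamely. Otherwise $D(\Gamma)$ has an edge, so we may move to $\Delta_2$ all components of $\Delta_1$ that are stars or single vertices. Assume that this has been done.

Following \cite{AGH}, call a vertex a \textbf{hat} if its neighbours are pairwise adjacent. We construct an induced copy $\Delta_1'$ of $\Delta_1$ in $\Delta\ext\setminus W$, none of whose leaves is a hat of $\Delta\ext$. Start from $\Delta_1$, and let $v$ be a leaf of the current copy, with neighbour $a$. Some neighbour $b$ of $a$ in the copy is not a hat of the copy. Otherwise the component of $a$ would be a star, since adjacent hats have equal stars. By Lemma~\ref{lem:height}, for large $k$ the vertex $v^kbv^{-k}$ is adjacent to $a$ and commutes with no other vertex of the copy. Being conjugate to $b$, it is not a hat of $\Delta\ext$. Replace $v$ by this vertex, and treat each leaf in turn.

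Let $\Lambda$ be the subgraph of $\X$ induced by the cliques $K(v)$ for $v\in V(\Delta_1')$. Then $\Lambda\leq\Gamma\ext$, and $K$ embeds $\Delta_1'$ in $\Lambda_k$. Suppose that $K(v)=\{\alpha,\beta\}$ is a square edge. By $(\ast)$, $v$ is a hat of $\Delta\ext$, so it is not a leaf of $\Delta_1'$. It is not isolated either. It therefore has two neighbours in $\Delta_1'$, whose cliques are $\{\alpha\}$ and $\{\beta\}$.
\end{proof}

\section{From tame embeddings to algebraic embeddings}\label{sec:algebraic}

Lemma~\ref{lem:model} below can be extracted from \cite[Section~6]{AGH}. We give a short independent proof, based on the following special case.

\begin{lem}\label{lem:merge}
Let $xy$ be an edge of a finite graph $\Theta$ which is not a square edge. Let $\Delta$ be obtained by replacing $x,y$ with one vertex $v$ whose link is $\lk(x)\cap\lk(y)$. Then the homomorphism $\varphi\colon A(\Delta)\to A(\Theta)$ which sends $v$ to $xy$ and fixes the other generators is injective.
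\end{lem}

\begin{proof}
By normal forms, a homomorphism of amalgamated products is injective if its restriction to each vertex group is injective and pulls the edge group back to the edge group. Put $L=\lk(x)\cap\lk(y)$, $S=\lk(x)\setminus\st(y)$ and $T=\lk(y)\setminus\st(x)$. By hypothesis no edge joins $S$ to $T$. With $M=L\cup S\cup T$, we thus have
\[A(M,v)=A(L,S,v)*_{A(L,v)}A(L,T,v),\qquad A(M,x,y)=A(L,S,x,y)*_{A(L,x,y)}A(L,T,x,y).\]
On $A(L,S,v)$, applying $\varphi$ and then killing $x$ gives an isomorphism onto $A(L,S,y)$. So this restriction of $\varphi$ is injective, and pulls $A(L,x,y)$ back to $A(L,v)$. The same holds for $T$, by killing $y$. Hence $\varphi$ is injective on $A(M,v)$. Apply the criterion once more to
\[A(\Delta\setminus v)*_{A(M)}A(M,v)\longrightarrow A(\Theta\setminus\{x,y\})*_{A(M)}A(M,x,y).\qedhere\]
\end{proof}

\begin{lem}\label{lem:model}
Let $\Delta,\Lambda$ be finite graphs. If $\Delta$ has a clique model in $\Lambda$ in which no clique contains a square edge, then $A(\Delta)\leq A(\Lambda[n])$ for $n=|V(\Delta)|$.
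\end{lem}

\begin{proof}
Give each vertex of $\Delta$ its own copy of its clique in $\Lambda[n]$. Squares of $\Lambda[n]$ project to squares of $\Lambda$, so we get a model by disjoint cliques $K_v$ that contain no square edge. We prove $A(\Delta)\leq A(\Lambda[n])$ for all graphs with such a model, by induction on $\sum_v(|K_v|-1)$. If this number is zero, then $\Delta\leq\Lambda[n]$. Otherwise, split some $K_v$ into two non-empty cliques $K_x,K_y$. The new family is a model of a graph $\Theta$, in which $xy$ is not a square edge by Lemma~\ref{lem:square}. Lemma~\ref{lem:merge} and the induction hypothesis give $A(\Delta)\leq A(\Theta)\leq A(\Lambda[n])$.
\end{proof}

\begin{prop}\label{prop:algebraic}
Let $\Gamma$ have bare squares, and let $\Delta$ and $\Lambda\leq\Gamma\ext$ be finite. If $\clr(\Delta)$ has no induced house and embeds tamely in $\Lambda_k$, then $A(\Delta)\leq A(\Gamma[m])$ for some $m$.
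\end{prop}

\begin{proof}
By Lemma~\ref{lem:bare}, square edges of $\Lambda$ are maximal cliques. Let $\Theta\leq\clr(\Delta)$ be induced by the vertices that are not sent to square edges. Any other vertex $v$, sent to $\{x,y\}$, has exactly two neighbours $a_v,b_v$, namely those sent to $\{x\}$ and $\{y\}$. The edge $a_vb_v$ is not a square edge of $\Theta$, since there is no house. Sending $v$ to $\{a_v,b_v\}$, and each $u\in V(\Theta)$ to $\{u\}$, gives a clique model of $\clr(\Delta)$ in $\Theta$, hence one of $\Delta$. By Lemma~\ref{lem:model}, $A(\Delta)\leq A(\Theta[n])$ for some $n$.

The cliques of $\Lambda$ attached to vertices of $\Theta$ contain no square edge, and they give a model of $\Theta[n]$. So $A(\Theta[n])\leq A(\Lambda[m])$ for some $m$.

Finally $\Lambda[m]\leq\Gamma[m]\ext$, as in \cite[Lemma~3.12]{AGH}. Indeed, view $\Gamma$ inside $\Gamma[m]$, and replace each vertex $gxg^{-1}$ of $\Lambda$ by the conjugates under $g$ of the $m$ copies of $x$. These have the same centraliser as $gxg^{-1}$, and map to it under the retraction to $A(\Gamma)$. We conclude by \eqref{eq:KK}.
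\end{proof}

\section{From colourings to measurable embeddings}\label{sec:random}

\begin{thm}\label{thm:random}
Let $\Delta,\Lambda$ be finite graphs. If $\Delta$ has a separating $\Lambda$-colouring, then $A(\Delta)$ measurably embeds into the graph product of copies of $F_2$ over $\Lambda$.
\end{thm}

The labels will be drawn from the following heavy-tailed law.

\begin{lem}\label{lem:law}
For each $n\geq1$, there is a symmetric probability measure $\nu$ on $\ZZ$ such that, for all $k\geq1$, a sum $S_k$ of $k$ independent samples satisfies $\mathbb{E}\,2^{-|S_k|}\leq(4nk^2)^{-n}$.
\end{lem}

\begin{proof}
The power series of $1-(1-s)^{1/(4n)}$ has non-negative coefficients, so $\exp(-\tau(1-s)^{1/(4n)})$ is a probability generating function for every $\tau>0$. Substituting $s=\cos\theta$ gives the characteristic function of a symmetric law on $\ZZ$. By Fourier inversion, and since $1-\cos\theta\geq2\theta^2/\pi^2$ on $[-\pi,\pi]$, we have $\sup_m\mathbb{P}(S_k=m)\leq C_n(k\tau)^{-2n}$. As $\sum_m2^{-|m|}=3$, any large $\tau$ works.
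\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $H=A(\Delta)$ and $n=|V(\Delta)|$. For each piece $j$, take a separate alphabet $\mathcal{A}_j$ of $16$ letters. Let $G$ be the graph product over $\Lambda$ whose group at $\lambda$ is free on the alphabets of the pieces of colour $\lambda$. It is a subgroup of the graph product of copies of $F_2$, so it suffices to measurably embed $H$ into $G$.

\medskip
\textbf{Step 1: A random map $H\to G$.} Recall that the hyperplane dual to the edge $(p,pv)$ of the Cayley graph of $H$ is determined by $v$ and the coset $pA(\lk v)$. For a piece $j=(\lambda,C)$, call the left cosets of $A(N[C])$ the \textbf{$j$-blocks}. For every piece, make the following choices, all independently:
\begin{itemize}
\item an integer $\omega_j(e)$ with law $\nu$, for each hyperplane $e$ whose label is in $C$;
\item a uniform letter $a_j(B,m)\in\mathcal{A}_j$, for each $j$-block $B$ and each $m\in\ZZ$.
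\end{itemize}
Define $t_j\colon H\to\ZZ$ by requiring that $t_j(1)=0$, that $t_j$ increase by $\omega_j(e)$ along positive edges dual to such a hyperplane $e$, and that it be constant along all other edges. For $m\leq m'$, put
\[w_j(B;m,m')=a_j(B,m)\cdots a_j(B,m'-1),\qquad w_j(B;m',m)=w_j(B;m,m')^{-1}.\]
Label the edge $(p,pv)$ by
\[\ell(p,v)=\prod_{j=(\lambda,C),\ v\in C}w_j\big(pA(N[C]);\,t_j(p),t_j(pv)\big)\in G.\]
The factors commute, since their colours are distinct elements of the clique $I_v$.

Let $u,v$ be adjacent. The pieces meeting $\{u,v\}$ have distinct colours, all in the clique $I_u\cup I_v$, so their alphabets commute with one another. For such a piece $j$, the points $p,pu,pv,puv$ lie in a single $j$-block $B$. The $j$-components of $\ell(p,u)\ell(pu,v)$ and of $\ell(p,v)\ell(pv,u)$ both equal $w_j(B;t_j(p),t_j(puv))$. So the two products are equal. Hence there is a unique map $f\colon H\to G$ with $f(1)=1$ and $f(pv)=f(p)\ell(p,v)$.

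Translating the labelling by an element of $H$ permutes the hyperplanes and the blocks, and shifts each $t_j$ by a constant depending only on $\omega$. Given $\omega$, the law of the letters is invariant under such shifts. So the law of $f$ is invariant under the action $(h\cdot f)(p)=f(h^{-1})^{-1}f(h^{-1}p)$. The formula $c(h,f)=f(h^{-1})^{-1}$ defines a cocycle for this action. By Lemma~\ref{lem:cocycle}, it remains to prove that
\begin{equation}\label{eq:sum}
\sum_{g\in H}\mathbb{P}(f(g)=1)<\infty.
\end{equation}

\textbf{Step 2: The probability that $f(g)=1$.} Write $g=v_1^{m_1}\cdots v_r^{m_r}$ with as few syllables as possible. This word is a geodesic. So its path crosses each hyperplane at most once, and never returns to a block it has left.

For a piece $j=(\lambda,C)$ and a $j$-block $B$, let $k_{j,B}$ be the number of edges of the path that lie in $B$ and have their label in $C$. We only consider pairs with $k_{j,B}\geq1$. Let $D_{j,B}$ be the net change of $t_j$ along the part of the path in $B$. The variables $D_{j,B}$ are independent, with laws $\nu^{*k_{j,B}}$.

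Condition on $\omega$, and retract $G$ onto the free group on $\mathcal{A}_j$. The image of $f(g)$ is a product of one word $w_j(B;\cdot,\cdot)$ of length $|D_{j,B}|$ for each block $B$. It is therefore spelled by $L=\sum_B|D_{j,B}|$ independent uniform letters, with prescribed exponents $\pm1$. If it is trivial, then one of the at most $2^L$ non-crossing perfect matchings of the positions pairs equal letters. This has probability at most $2^L16^{-L/2}=2^{-L}$. Different pieces use independent letters, so Lemma~\ref{lem:law} gives
\begin{equation}\label{eq:bound}
\mathbb{P}(f(g)=1)\leq\prod_{j,B}\mathbb{E}\,2^{-|D_{j,B}|}\leq\prod_{j,B}\big(4nk_{j,B}^2\big)^{-n}.
\end{equation}

\textbf{Step 3: Comparing blocks with syllables.} Fix $v\in V(\Delta)$ and $d\geq1$, and list in order the syllables $v^{m_i}$ with $|m_i|\geq d$. For each piece $j$ containing $v$, each listed syllable lies in one $j$-block $B$, and $k_{j,B}\geq d$. By minimality of $r$, a letter $w\notin\st(v)$ occurs between any two consecutive listed syllables. As the colouring is separating, some piece $j=(\lambda,C)$ has $v\in C$ and $w\notin N[C]$. The $j$-block of the later syllable then contains none of the earlier ones. So every listed syllable is the first listed syllable in some pair $(j,B)$, and the list injects into the set of pairs with $k_{j,B}\geq d$. Summing over $v$, we get
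\[\#\{i\mid |m_i|\geq d\}\leq n\,\#\{(j,B)\mid k_{j,B}\geq d\}\qquad\text{for all }d\geq1.\]
It follows that $\sum_i\psi(|m_i|)\leq n\sum_{j,B}\psi(k_{j,B})$ for every non-negative non-decreasing function $\psi$. Taking $\psi(k)=\log(4nk^2)$, we deduce from \eqref{eq:bound} that $\mathbb{P}(f(g)=1)\leq\prod_i(4nm_i^2)^{-1}$. The sum in \eqref{eq:sum} is thus at most
\[\sum_{r\geq0}\Big(n\sum_{m\neq0}\frac1{4nm^2}\Big)^r=\sum_{r\geq0}\Big(\frac{\pi^2}{12}\Big)^r<\infty.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Part (i) follows from Lemma~\ref{lem:orbit}. In (ii), sufficiency follows from Theorem~\ref{thm:random} and Corollary~\ref{cor:subgroups}, necessity from Propositions~\ref{prop:witness} and~\ref{prop:necessary}, and the last assertion from Lemma~\ref{lem:colourings}(i). The target in (iii) is a RAAG whose defining graph has a morphism to $\Lambda$. So necessity follows from (ii) and Lemma~\ref{lem:colourings}(i), and sufficiency from Theorem~\ref{thm:random}.
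\end{proof}

Corollary~\ref{cor:F2} follows by taking $\Lambda$ to be a complete graph, using Lemma~\ref{lem:colourings} and the orbit equivalence between $A(\Delta)$ and $A(\clr(\Delta))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:colouring}(i). For (1)$\Rightarrow$(4), apply Propositions~\ref{prop:witness} and~\ref{prop:dichotomy} to $\clr(\Delta)$, whose connected components correspond to those of $\Delta$. The implication (4)$\Rightarrow$(3) is Proposition~\ref{prop:algebraic}.

Assume (3). Since $A(\Delta_1)$ is finitely generated, the free abelian vertex groups can be taken non-trivial and of finite rank. So $A(\Delta_1)$ measurably embeds into $A(\Gamma)$, by \cite[Corollary~5]{HH}. We may therefore assume that $\Delta_2$ is non-empty, so that $\Gamma$ has a square. A triangle in $D(\Gamma)$ would give a triangle of square edges in $\Gamma$, so there is none. By Lemma~\ref{lem:colourings}(ii) and Theorem~\ref{thm:colouring}(ii), $A(\clr(\Delta_2))$ measurably embeds into $A(\Gamma)$, and hence so does $A(\Delta_2)$.

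Lemma~\ref{lem:orbit} gives cocycles $A(\Delta_i)\times X_i\to A(\Gamma)$ with trivial kernel. Let each free factor of $A(\Delta)=A(\Delta_1)*A(\Delta_2)$ act on its own coordinate of $X_1\times X_2$. The two cocycles combine into a cocycle to $A(\Gamma)*A(\Gamma)$, which has trivial kernel by normal forms (compare \cite{Dem}).

It remains to measurably embed $A(\Gamma)*A(\Gamma)$ into $A(\Gamma)$. If $\Gamma$ is not a join, use Corollary~\ref{cor:subgroups}. Suppose that $\Gamma$ is the join of $\Gamma_1$ and $\Gamma_2$. A square contained in one $\Gamma_i$ would have an edge in a triangle, so there is a square with one diagonal in each $\Gamma_i$. A vertex $x\in\Gamma_1$ of this square has no neighbour in $\Gamma_1$, as squares are bare. So every other vertex of $\Gamma_1$ forms a square with $x$ and the diagonal in $\Gamma_2$, and has no neighbour in $\Gamma_1$ either. The same holds for $\Gamma_2$, so $\Gamma$ is bipartite. Thus $\Gamma\sqcup\Gamma$ has a morphism to an edge of $D(\Gamma)$, and Theorem~\ref{thm:colouring}(ii) applies. This proves (1).

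Finally, in (4) we may shrink $\Lambda$ to the union of the cliques used, which has at most $|V(\Delta)|\,|V(\Gamma)|$ vertices. Casals-Ruiz \cite{Cas} gave an algorithm deciding whether a given finite graph is an induced subgraph of $\Gamma\ext$. The rest of (4) is a finite search.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim2}]
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, note that $\Delta$ is clique reduced and $\X$ is triangle free, and follow the proof of Proposition~\ref{prop:dichotomy}. If $\Delta\subseteq W$, then Step~3 gives a morphism to $D(\Gamma)$, as there are no roofs. Otherwise $\Delta$ is disjoint from $W$.

If $\Delta$ is not a star, the replacement of leaves in Step~5 gives a copy of $\Delta$ containing no hat of $\Delta\ext$. By $(\ast)$, all its cliques are singletons. So $\Delta\leq\Gamma\ext$, and \eqref{eq:KK} applies. If $\Delta$ is a star, choose two distinct non-adjacent axes in the cliques of two leaves, and one axis in the clique of the centre. They induce a path on three vertices. So $A(\Gamma)$ contains $\ZZ\times F_2$, which contains $A(\Delta)$.
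\end{proof}

We end with \cite[Question~1.4]{AGH}. Lemma~\ref{lem:orbit} does not keep track of the two factors of $F_2\times F_2$, so a separate argument is needed. We use the measurable Lov\'asz Local Lemma for shift actions, due to Bernshteyn \cite{Ber}, in the following form. Attach independent uniform variables in a finite set $F$ to the elements of a countable group $G_0$. Consider a countable family of events, invariant under right translations, each depending on finitely many variables. Suppose that there are weights $w(E)\in[0,1)$ with
\[\mathbb{P}(E)\leq w(E)\prod_{E'}(1-w(E')),\]
where $E'$ ranges over the other events sharing a variable with $E$. Then there is a measurable map $\varphi\colon[0,1]^{G_0}\to F$ such that, for almost every $x$, the configuration $g\mapsto\varphi(gx)$ avoids all the events.

\begin{prop}\label{prop:question}
Let $A,B$ be free groups of rank two. There are free p.m.p.\ actions of $F_2=\langle a,b\rangle$ and of $A\times B$ on one standard space such that $\langle a\rangle x\subseteq Ax$ and $\langle b\rangle x\subseteq Bx$ almost everywhere.
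\end{prop}

\begin{proof}
Let $M$ be large and put $[M]=\{1,\dots,M\}$. Let $A_0\leq A$ and $B_0\leq B$ have index $M$, and let $s_1,\dots,s_M$ and $t_1,\dots,t_M$ be parts of free bases of $A_0$ and $B_0$. Put $G_0=A_0\times B_0$. The variable at $g\in G_0$ consists of $4M$ independent uniform permutations $\sigma_{g,j},\sigma'_{g,j},\tau_{g,i},\tau'_{g,i}$ of $[M]$, for $i,j\in[M]$. Define two permutations of $G_0\times[M]^2$ by
\begin{align*}
a(g,i,j)&=(s_lg,\ \sigma'_{s_lg,j}(l),\ j),&&\text{where }l=\sigma_{g,j}(i),\\
b(g,i,j)&=(t_lg,\ i,\ \tau'_{t_lg,i}(l)),&&\text{where }l=\tau_{g,i}(j).
\end{align*}
They define a free action of $F_2$ if their Schreier graph has no embedded cycle. For each embedded cycle that can occur, consider the event that it does. A cycle of length $n$ involves at most $n$ variables and prescribes $2n$ values of permutations. Since $M(M-1)\cdots(M-k+1)\geq(M/e)^k$ for $k\leq M$, its probability is at most $(e/M)^{2n}$.

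We count the cycles of length $n$ involving a given variable. There are at most $4^n$ words in $a^{\pm1},b^{\pm1}$. The associated words in the $s_l$ and in the $t_l$ are both trivial, which leaves at most $2^nM^{n/2}$ choices for the indices $l$. Both $a$ and $b$ occur in the cycle, since positive words are non-trivial. As $i$ changes only along $a$-edges and $j$ only along $b$-edges, there are at most $M^n$ choices for these coordinates.

Give each event the weight $2^n(e/M)^{2n}$. The total weight of the events involving one variable is at most $\sum_{n\geq1}(16e^2M^{-1/2})^n\leq1/2$. For a cycle of length $n$, the product in the Local Lemma is thus at least $2^{-n}$, and the required inequality holds.

With $X=[0,1]^{G_0}$, the formulas above then define a free p.m.p.\ action of $F_2$ on $X\times[M]^2$. This space also carries the free action of $A\times B$ induced from $X$. The $A$-orbit of $(x,i,j)$ is $A_0x\times[M]\times\{j\}$, and its $B$-orbit is $B_0x\times\{i\}\times[M]$. These sets are preserved by $a$ and by $b$ respectively.
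\end{proof}

\end{document}
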